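\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, microtype}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{The HOMFLYPT Skein Algebra of a Hyperbolic Surface is Not Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the HOMFLYPT skein algebra of a compact, connected, oriented surface is finitely generated over $\Q(q,v)$ only when the surface is a sphere, a disk or a torus.
\end{abstract}

\maketitle

Skein theory attaches noncommutative algebras to a surface, and one of the first questions about such an algebra is whether finitely many links generate it. The answer has usually been yes. Bullock \cite{Bu} proved this for the Kauffman bracket skein algebra, and Bobb, Peifer and Wong \cite{BPW} for the arc algebra of Roger and Yang. Frohman and Sikora \cite{FS} treated $\mathrm{SL}_3$, and Baseilhac, Faitg and Roche \cite{BFR} treated every semisimple Lie algebra at a generic parameter.

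The \emph{HOMFLYPT skein algebra} interpolates between the skein algebras of all the groups $\mathrm{GL}_N$, and Turaev \cite{Tu91} showed that it quantizes Goldman's Lie algebra of curves \cite{Go}. Przytycki \cite{Pr} found a linear basis, but much less is known about generators. The algebra of the annulus is a polynomial ring in infinitely many variables \cite{Tu88}, which settles the question for planar surfaces. By contrast, the presentation of Morton and Samuelson \cite{MS} shows that four curves generate the algebra of the torus over $\Q(q,v)$. We know of no earlier answer over this field for any other surface of positive genus.

The corresponding question for the Goldman Lie algebra was raised by Chas (see \cite{Ta}) and by Kawazumi, Kuno and Toda \cite{KKT}. An answer at $q=1$ does not decide the matter over $\Q(q,v)$, because the formulas expressing links in terms of generators may have poles. Such denominators are what make the torus algebra finitely generated, and they also shrink Bullock's generating set drastically \cite{Sa}.

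In this paper we answer the question for every compact oriented surface. Apart from the sphere, the disk and the torus, the algebra is not finitely generated. It is not even generated by the infinitely many diagrams whose number of crossings lies below a fixed bound.

\section{The HOMFLYPT Skein Algebra}

Throughout, $\K$ is a field of characteristic zero, $q\in\K^\times$ is not a root of unity, and $z=q-q^{-1}$. Let $F$ be an oriented surface and let $v\in\K^\times$. The \emph{HOMFLYPT skein algebra} $\HH_v(F)$ is spanned over $\K$ by the oriented link diagrams on $F$, including the empty diagram $\emptyset$. Diagrams are taken up to isotopy, the second and third Reidemeister moves, and three local relations:
\begin{align*}
&1)\quad D_+-D_-=zD_0 &&\text{Skein Relation}\\
&2)\quad (D\text{ with an added kink of sign }\pm)=v^{\pm1}D &&\text{Framing Relation}\\
&3)\quad D\sqcup\bigcirc=\frac{v-v^{-1}}{z}\,D &&\text{Unknot Relation}
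\end{align*}
Here $D_+$, $D_-$ and $D_0$ have a positive crossing, a negative crossing and the oriented smoothing in one disk, and agree elsewhere. The product $xy$ of two diagrams in general position is their union with $x$ drawn over $y$. The unit $\emptyset$ is nonzero, as one sees by embedding $F\times[0,1]$ in $\mathbb R^3$ and taking the HOMFLYPT polynomial. The definition makes sense over any commutative ring in which $z$ and $v$ are units, and it commutes with change of scalars.

The algebras of the sphere and the disk are one-dimensional. The algebra of the torus is generated by elements $P_{\mathbf x}$, for $0\ne\mathbf x\in\Z^2$, which satisfy $[P_{\mathbf x},P_{\mathbf y}]=(q^d-q^{-d})P_{\mathbf x+\mathbf y}$ with $d=\det(\mathbf x,\mathbf y)$ \cite{MS}. Every $P_{\mathbf x}$ is then obtained from $P_{(\pm1,0)}$ and $P_{(0,\pm1)}$ by taking commutators and rescaling. So the following is known.

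\begin{prop}\label{prop:known}
If $F$ is a sphere, a disk or a torus, then $\HH_v(F)$ is finitely generated.
\end{prop}

Our result is that this list is complete.

\begin{thm}\label{thm:main}
Let $F$ be a compact, connected, oriented surface other than a sphere, a disk or a torus. If $F$ is closed, assume that $v$ is transcendental over $\Q(q)$. Then there is no $k$ for which $\HH_v(F)$ is generated by the diagrams with at most $k$ crossings. In particular, $\HH_v(F)$ is not finitely generated.
\end{thm}

\section{Infinitely Many Generators}

The kernel of a derivation is a subalgebra. We will therefore look for nonzero derivations that kill all diagrams with at most $k$ crossings. Section~\ref{sec:sums} sets up two state sums. In Section~\ref{sec:conway} we combine them into link invariants that vanish on every product of nonempty links. In Section~\ref{sec:proof} we show that arbitrarily many of these invariants are linearly independent, and we turn them into derivations.

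One relation that we use for closed surfaces has a counterpart in \cite{BPW}. There the puncture-skein relation is used to pull a curve across a puncture, which multiplies it by a unit up to a term involving arcs. The calculation is done with a disk removed, and curves are pushed across that disk only at the end. We keep this relation, discard the arcs, and let the unit vary. Our state sums are defined only on a punctured surface, and pulling a strand across the puncture multiplies each term by an explicit unit. We then arrange for these units to cancel.

The other tools have different sources. The first state sum is due to Jaeger \cite{Ja} and Turaev \cite{Tu91}. The second is the face model of Jimbo, Miwa and Okado \cite{JMO}, placed on a surface as in Turaev's theory of shadows \cite{Tu92}. Its trace property parallels that of the Yang--Mills measure in \cite{BFK}. Marking a point to rescue a state sum that would otherwise vanish is familiar from the Alexander polynomial \cite{KS}, and induction towards ascending diagrams goes back to \cite{LM}.

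\subsection{A puncture and two state sums}\label{sec:sums}
Until the proof of Theorem~\ref{thm:main}, $F$ is a closed, connected surface with Euler characteristic $\chi<0$. Let $F^*$ be $F$ with one point $o$, the puncture, removed. Suppose that diagrams $D_l$ and $D_r$ agree outside a small disk around $o$ and meet that disk in a single arc. Suppose also that $o$ lies to the left of the arc in $D_l$ and to its right in $D_r$. The \emph{puncture relation with unit $\zeta$} is
\[ D_l=\zeta D_r. \]
The quotient of $\HH_v(F^*)$ by the puncture relation with unit $1$ is $\HH_v(F)$.

Fix a nowhere zero vector field on $F^*$. Let $\rot(D)$ be the total rotation number of $D$ relative to it, so that a small counterclockwise circle away from $o$ has rotation number $1$. The vector field has index $\chi$ at $o$, and hence
\begin{equation}\label{eq:rot}
\rot(D_l)=\rot(D_r)-\chi.
\end{equation}

The first state sum runs over colorings. A \emph{coloring} $f$ of $D$ gives each edge the color $1$ or $2$, subject to a rule at each crossing. Either both strands keep their colors, or the overstrand changes from $1$ to $2$ while the understrand changes from $2$ to $1$. In the second case the crossing is \emph{cut}. Smoothing the cut crossings leaves a diagram $D_1$ of color $1$ and a diagram $D_2$ of color $2$, with $\rot(D_1)+\rot(D_2)=\rot(D)$. Let $\langle f\rangle$ be the product of $z$ for each positive cut crossing and $-z$ for each negative one.

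\begin{prop}[Jaeger \cite{Ja}, Turaev \cite{Tu91}]\label{prop:JT}
For an oriented surface $S$ with a nowhere zero vector field, the formula
\[ \Delta(D)=\sum_f\langle f\rangle\, v_2^{\rot(D_1)}v_1^{-\rot(D_2)}\,D_1\otimes D_2 \]
defines an algebra homomorphism $\Delta\colon\HH_{v_1v_2}(S)\to\HH_{v_1}(S)\otimes\HH_{v_2}(S)$.
\end{prop}

This is Turaev's coproduct, written for framed links. As a check on conventions, a clockwise positive kink on a strand of color $1$ contributes $v_1v_2^{-1}+v_1(v_2-v_2^{-1})=v_1v_2$.

In a product $xy$ no crossing of $x$ with $y$ can be cut, because the color changes along $x$ from $1$ to $2$ as often as from $2$ to $1$. So a coloring of $xy$ is a coloring of $x$ together with a coloring of $y$.

The second state sum runs over labelings. Fix $N\geq1$, put $u=q^N$, and let $y_1,\dots,y_N$ be indeterminates. The \emph{regions} of a diagram $D$ on $F^*$ are the components of $F\setminus D$. A \emph{labeling} assigns an element of $\Z^N$ to each region, with $0$ assigned to the region containing $o$. If an edge has the label $\lambda$ on its right, it must have the label $\lambda+e_i$ on its left for some standard basis vector $e_i$. The \emph{content} of that edge is $y_i^2q^{2\lambda_i}$. Write
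\[ \{x\}=x-x^{-1},\qquad d(\lambda)=\prod_{i<j}\bigl\{q^{\lambda_i-\lambda_j}y_i/y_j\bigr\}. \]

Draw a crossing with both strands pointing upward, so that it is positive when the overstrand runs from lower left to upper right. Let $\mu$ and $\nu$ be the labels of the bottom and top regions. Let $X$ and $X'$ be the contents of the lower right and lower left edges. The crossing receives the weight
\[
w=\begin{cases}
zX'/(X'-X)&\text{if $\mu=\nu$ and the crossing is positive,}\\
zX/(X'-X)&\text{if $\mu=\nu$ and the crossing is negative,}\\
(q^{-1}X'-qX)/(X'-X)&\text{if $\mu\neq\nu$.}
\end{cases}
\]
The \emph{weight} of a labeling is the product of $w/d(\mu)$ over all crossings and of $d(\lambda)^{\chi(R)}$ over all regions $R$, where $\lambda$ is the label of $R$. It is a rational function of $y_1,\dots,y_N$, homogeneous of degree $0$.

\begin{lem}\label{lem:face}
Let $U$ be a disk in $F^*$, and fix the labels at all points outside $U$. The total weight of the labelings that extend these is unchanged by second and third Reidemeister moves in $U$. It satisfies relations 1--3 in $U$ with $v=u$.
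\end{lem}

\begin{proof}
Euler characteristic is additive, so it suffices to compare the weights contributed by the crossings in $U$ and the components of $U\setminus D$. The weights of a positive and a negative crossing differ by $z$ if $\mu=\nu$ and agree otherwise. Smoothing joins the bottom and top regions, which accounts for the factor $1/d(\mu)$. This proves relation 1.

Next suppose that $U$ contains a braid. The contribution of $U$ is then the product of the weights $w$, times a factor that depends only on the labels along the top. A horizontal cross section, read from right to left, is a lattice path. It is determined by its first label and its contents $X_1,X_2,\dots$, which are distinct. At a crossing, two consecutive contents stay in place if $\mu=\nu$ and are exchanged if $\mu\ne\nu$. The weights of a positive crossing are the coefficients of $1$ and $s_j$ in the Demazure--Lusztig operator
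\[ T_j=q+\frac{qX_j-q^{-1}X_{j+1}}{X_j-X_{j+1}}(s_j-1), \]
where $s_j$ exchanges $X_j$ and $X_{j+1}$. The exchange fails to give a lattice path only when $X_{j+1}=q^2X_j$, and then its coefficient is zero. The $T_j$ satisfy the braid relations and $T_j^{-1}=T_j-z$ \cite{Lu}. This gives the second and third moves on parallel strands.

For the remaining moves, fix a label $\mu$. Put $x_j=y_j^2q^{2\mu_j}$, $t_j=q^{-2}x_j$ and $d_j=d(\mu+e_j)/d(\mu)$. We have the partial fraction expansion
\[ \Phi(t):=\prod_j\frac{qt-q^{-1}x_j}{t-x_j}=u+\sum_j\frac{zx_jd_j}{t-x_j}. \]
The product shows that $\Phi(0)=u^{-1}$, $\Phi(t_i)=0$ and $-zt_i\Phi'(t_i)=d(\mu)/d(\mu-e_i)$. Therefore
\begin{equation}\label{eq:sums}
\sum_jd_j=\frac{u-u^{-1}}z,\qquad
\sum_jd_j\frac{zx_j}{x_j-t_i}=u,\qquad
\sum_jd_j\frac{zx_j}{x_j-t_i}\,\frac{zt_{i'}}{x_j-t_{i'}}=\frac{\delta_{ii'}\,d(\mu)}{d(\mu-e_i)}.
\end{equation}
The first identity is relation 3 for a counterclockwise circle. The second is relation 2 for a counterclockwise positive kink.

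Now consider a second move on antiparallel strands that creates a counterclockwise bigon, with label $\kappa$. Let $\mu$ and $\nu$ label the two outer regions, and let $\lambda$ and $\lambda'$ label the two pieces of the middle region. The two crossings have opposite signs, and their bottom labels are $\mu$ and $\nu$. If their weights are $w$ and $w'$, we need
\[ d(\lambda)\sum_\kappa d(\kappa)\,ww'=\delta_{\lambda\lambda'}\,d(\mu)d(\nu). \]
For $\mu=\nu$ this is the third identity in \eqref{eq:sums}. For $\mu\neq\nu$ we must have $\lambda=\lambda'$, $\mu=\lambda+e_i$, $\nu=\lambda+e_j$ and $\kappa=\lambda+e_i+e_j$. Then
\[ ww'=\frac{(q^{-1}X'-qX)(qX'-q^{-1}X)}{(X'-X)^2}=\frac{d(\mu)d(\nu)}{d(\lambda)d(\kappa)}, \]
as required.

The clockwise circle, kink and bigon are handled in the same way, using \eqref{eq:sums} with every $x_j$ replaced by $x_j^{-1}$. Negative kinks follow from positive ones by relations 1 and 3. The other third moves are composites of second moves and third moves on parallel strands.
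\end{proof}

Let $p$ be a point on an edge of $D$. Multiply the weight of each labeling by the content of that edge, and let $W_p(D)$ be the sum over all labelings. It lies in the space $V\subset\K(y_1,\dots,y_N)$ of homogeneous functions of degree $2$.

Given a generic closed curve $\gamma$ with base point $p$, let $\gamma_p\up$ be the \emph{ascending} diagram, in which each crossing is first reached from $p$ as an underpass. Switching all of its crossings gives the \emph{descending} diagram $\gamma_p\dn$.

\begin{lem}\label{lem:switch}
We have $W_p(xy)=W_p(yx)$ for all diagrams $x$ and $y$ and all points $p$ on their edges. Moreover, $W_p(\gamma_p\up)$ does not depend on $p$.
\end{lem}

\begin{proof}
Fix a labeling. Define the \emph{ratio} of a strand at a crossing to be the content of its outgoing edge divided by that of its incoming edge. The two strands at a crossing have inverse ratios, and both are $1$ when $\mu\ne\nu$. By the formula for $w$, switching a crossing multiplies the weight by the ratio of the strand that was on top.

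The product of all ratios along $x$ is $1$, and the self-crossings of $x$ contribute $1$. So switching all the crossings of $x$ with $y$ does not change the weight.

Now move $p$ forward through one crossing. In $\gamma_p\up$ the strand carrying $p$ changes there from under to over, so the weight is divided by the ratio of that strand. The content at $p$ is multiplied by the same ratio.
\end{proof}

\subsection{Invariants that vanish on products}\label{sec:conway}
A \emph{Conway functional with unit $\zeta$} is a $\K$-valued function $\tau$ on diagrams on $F^*$ with the following properties. It is invariant under isotopy and all three Reidemeister moves. It satisfies relation 1 and the puncture relation with unit $\zeta$. Finally, $\tau(\emptyset)=0$, and $\tau(xy)=0$ whenever $x$ and $y$ are both nonempty.

Let $\overline D$ be $D$ with all crossings switched, multiplied by $-1$ for each component. This defines a linear map $\HH_{u^{-1}}\to\HH_u$ on any surface, and $\overline{xy}=\overline y\,\overline x$. Vanishing on products will come from the next lemma, which says that this map acts as an antipode for $\Delta$.

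\begin{lem}\label{lem:antipode}
If $D$ is a descending knot diagram, then $\sum_f\langle f\rangle D_1\overline{D_2}=0$. If $D$ is an ascending knot diagram, then $\sum_f\langle f\rangle\overline{D_2}D_1=0$. Both identities follow from relation 1 alone.
\end{lem}

\begin{proof}
Parametrize the underlying curve $\gamma$ by $[0,1]$, starting at the base point. A double point $m$ is visited at times $s_m<t_m$ and cuts off the loop $\gamma_m=\gamma|_{[s_m,t_m]}$, which we base at $m$. Let $\epsilon_m$ be its sign in $\gamma\up$. Call a sequence $M=(m_1,\dots,m_j)$ of double points, with $j\geq0$, a \emph{chain} if $t_{m_i}<s_{m_{i+1}}$ for each $i$. Let $\gamma/M$ be $\gamma$ with these $j$ loops deleted. We claim that
\begin{equation}\label{eq:chain}
\gamma\up=\sum_M\epsilon_{m_1}\cdots\epsilon_{m_j}z^j\,(\gamma/M)\dn\,\gamma_{m_j}\up\cdots\gamma_{m_1}\up.
\end{equation}

To see this, let $\gamma[t]$ be the diagram in which the first visit to $m$ is an overpass exactly when $s_m<t$. Then $\gamma[0]=\gamma\up$ and $\gamma[1]=\gamma\dn$. As $t$ passes $s_m$, the crossing $m$ is switched. In its smoothing, the loop $\gamma_m$ is ascending and lies below the rest of the curve. So relation 1 gives the correction term $\epsilon_mz\,(\gamma/m)[s_m]\,\gamma_m\up$. Continuing to increase $t$ in the factor $(\gamma/m)[s_m]$, and repeating, yields \eqref{eq:chain}.

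We now list the colorings of $\gamma\dn$. The first change of color along $\gamma$ occurs at a first visit to a crossing. This is an overpass, so the change is from $1$ to $2$. The next change is from $2$ to $1$, so it occurs at a second visit to a cut crossing, necessarily the same one. It follows that a coloring either is constantly $2$, or gives color $2$ to the loops of a chain $M$ and color $1$ to $\gamma/M$. The constant coloring contributes $-\gamma\up$ to $\sum_f\langle f\rangle D_1\overline{D_2}$. For a chain, $\langle f\rangle=\prod_i(-\epsilon_{m_i}z)$ and $\overline{D_2}=(-1)^j\gamma_{m_j}\up\cdots\gamma_{m_1}\up$. The first identity is thus \eqref{eq:chain}.

In the same way, a coloring of $\gamma\up$ either is constantly $1$, or gives color $1$ to the loops of a chain $M$ and color $2$ to $\gamma/M$. For a chain, $\langle f\rangle=\prod_i\epsilon_{m_i}z$, $D_1=\gamma_{m_j}\up\cdots\gamma_{m_1}\up$ and $\overline{D_2}=-(\gamma/M)\dn$. So the second identity is \eqref{eq:chain} again.
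\end{proof}

Let $\sigma_i$ be the substitution $y_i\mapsto qy_i$. Choose $\xi$ with $\xi^N=q^2$, enlarging $\K$ if necessary. Call a linear map $\ell\colon V\to\K$ \emph{admissible} if $\ell\circ\sigma_i=\xi\ell$ for every $i$.

\begin{prop}\label{prop:conway}
For each admissible $\ell$ there is a Conway functional $\tau_\ell$ with unit $u^\chi\xi^{-1}$, depending linearly on $\ell$, such that
\begin{equation}\label{eq:asc}
\tau_\ell(\gamma_p\up)=u^{-\rot(\gamma)}\,\ell\bigl(W_p(\gamma_p\up)\bigr).
\end{equation}
The set of diagrams on which $\tau_\ell$ vanishes is invariant under orientation preserving diffeomorphisms of $F$ that fix $o$.
\end{prop}

\begin{proof}
For a nonempty diagram $D$ and a point $p$ on one of its edges, put
\begin{equation}\label{eq:theta}
\theta_p(D)=u^{-\rot(D)}\sum_{f(p)=1}\langle f\rangle\,W_p\bigl(D_1\overline{D_2}\bigr)\in V,
\end{equation}
where the sum is over the colorings that give $p$ the color $1$. We will show that $\theta_p(D)$ does not depend on $p$.

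First, $\theta_p$ satisfies relation 1 and is invariant under all three Reidemeister moves, in any disk in $F^*$ that misses $p$. To prove this, take a short segment transverse to $D$ at $p$, with left endpoint $p_l$ and right endpoint $p_r$. Let $S=F^*\setminus\{p_l,p_r\}$. The skein algebras of $S$ are graded by algebraic intersection number with the segment. Apply Proposition~\ref{prop:JT} on $S$ with $(v_1,v_2)=(u,u^{-1})$. The part of $\Delta(D)$ of bidegree $(1,0)$ is
\[ u^{-\rot(D)}\sum_{f(p)=1}\langle f\rangle\,D_1\otimes D_2. \]
Put $\Theta(\lambda)=\prod_iy_i^{2\lambda_i}q^{\lambda_i(\lambda_i-1)}$, and let $\lambda_l$ and $\lambda_r$ denote the labels at $p_l$ and $p_r$. Multiply the weight of each labeling by $\Theta(\lambda_l)/\Theta(\lambda_r)$ and sum. By Lemma~\ref{lem:face}, this defines a linear map on $\HH_u(S)$. It agrees with $W_p$ on the diagrams in \eqref{eq:theta}, because $\Theta(\lambda+e_i)/\Theta(\lambda)=y_i^2q^{2\lambda_i}$. Hence $\theta_p(D)$ is a linear function of the class of $D$ in $\HH_1(S)$, which proves the assertion.

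Second, $\theta_p(xy)=0$ when $x$ and $y$ are nonempty. The diagrams that occur in \eqref{eq:theta} are $x_1y_1\overline{y_2}\,\overline{x_2}$. Suppose $p$ lies on $x$. By relation 1 and induction on the number of crossings, $y$ is a combination of products of descending knots. Absorbing all but the lowest knot into $x$, we may assume that $y$ is a descending knot. The sum over the colorings of $y$ then vanishes by Lemma~\ref{lem:antipode}. If instead $p$ lies on $y$, we may likewise assume that $x$ is an ascending knot. Lemma~\ref{lem:switch} gives
\[ W_p(x_1y_1\overline{y_2}\,\overline{x_2})=W_p(\overline{x_2}\,x_1y_1\overline{y_2}), \]
and the sum over the colorings of $x$ vanishes by Lemma~\ref{lem:antipode}.

Third, consider ascending knots. The only coloring of $\gamma_p\up$ that gives $p$ the color $1$ is the constant one, so $\theta_p(\gamma_p\up)=u^{-\rot(\gamma)}W_p(\gamma_p\up)$. Moving the base point of an ascending diagram through a crossing switches that crossing. Its smoothing is a product of two knots, since the loop traversed first lies below the other. By the first two steps, $\theta_p(\gamma_{p'}\up)=\theta_p(\gamma_p\up)$ for every base point $p'$. By Lemma~\ref{lem:switch}, this value does not depend on $p$.

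We can now compare two points $p$ and $p'$ on any diagram $D$, by induction on the number of crossings. By relation 1 and the inductive hypothesis, $\theta_p(D)-\theta_{p'}(D)$ is unchanged when a crossing is switched. So we may assume that $D$ is a product of nonempty diagrams or an ascending knot. In both cases the difference is zero.

Define $\tau_\ell(D)=\ell(\theta_p(D))$ for any $p$, and $\tau_\ell(\emptyset)=0$. Any Reidemeister move or instance of relation 1 can be checked with $p$ chosen outside its disk.

For the puncture relation, choose $p$ away from $o$. The colorings of $D_l$ and $D_r$ correspond, and so do the labelings of the resulting diagrams. Suppose the arc near $o$ has labels $0$ and $e_i$ in a term coming from $D_r$. Once it is pulled across $o$, all labels must be translated by $-e_i$. This applies $\sigma_i^{-1}$ to the term, and so multiplies its image under $\ell$ by $\xi^{-1}$. With \eqref{eq:rot}, we get $\tau_\ell(D_l)=u^\chi\xi^{-1}\tau_\ell(D_r)$.

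The last assertion holds because the sum in \eqref{eq:theta} depends only on the oriented diffeomorphism type of $(F,o,D,p)$.
\end{proof}

\subsection{Knots that are not generated}\label{sec:proof}
Let $c$ be a simple closed curve in $F^*$ that separates $F$ into two pieces of positive genus. Let $-a$ and $-b$ be the Euler characteristics of the pieces on its right and left, and orient $c$ so that $a\geq b\geq1$.

In a thin annulus around $c$, let $c_n$ be the closed braid on $n$ strands that has exactly one crossing, a positive one, between each pair of adjacent positions. This is a knot. It is ascending from a point $p$ on its rightmost edge.

\begin{lem}\label{lem:cn}
If $o$ lies to the right of $c$, then
\[ W_p(c_n)=q^{n-1}G_n,\qquad\text{where}\quad G_n=\sum_{i=1}^Ny_i^2\,d(0)^{-a}\,d(ne_i)^{-b}. \]
\end{lem}

\begin{proof}
Besides the two large regions there are $n-1$ disks, each of which is both the bottom and the top region of one crossing. A labeling is therefore a lattice path from $0$ to some $\kappa$, with contents $X_1,\dots,X_n$. It contributes
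\[ d(0)^{-a}d(\kappa)^{-b}\,\frac{z^{n-1}X_1\cdots X_n}{(X_2-X_1)\cdots(X_n-X_{n-1})}. \]
For $\kappa=ne_i$ there is one path, and the fraction equals $q^{n-1}y_i^2$.

For any other $\kappa$ the numerator does not depend on the path. The paths fall into groups, each consisting of all shuffles of two nonempty sequences of contents. It is an identity of Greene \cite{Gr} that the sum of $1/\prod_j(X_{j+1}-X_j)$ over such a group is zero. Indeed, treat the contents as independent variables, and add $t$ to those in the first sequence. The sum tends to $0$ as $t\to\infty$. It has no poles in $t$, because two shuffles that differ by one adjacent exchange have opposite residues at the corresponding pole.
\end{proof}

\begin{lem}\label{lem:rank}
If $N>2r$, then $\ell\mapsto(\tau_\ell(c_1),\dots,\tau_\ell(c_r))$ maps the space of admissible $\ell$ onto $\K^r$.
\end{lem}

\begin{proof}
Pulling $c_n$ across the puncture multiplies $\tau_\ell(c_n)$ by a unit that is independent of $\ell$. So we may assume that $o$ lies to the right of $c$. By \eqref{eq:asc} and Lemma~\ref{lem:cn}, it suffices to show that no nontrivial combination $\sum_{n=1}^r\alpha_nG_n$ is killed by every admissible $\ell$.

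For $m\geq1$ and a rational function $h$ of $y_1,\dots,y_j$, let
\[ R_{j,m}h=\sum_{s\in\Z}\xi^{-s}\cdot\bigl(\text{coefficient of $t^{-m}$ in the expansion of }h(y_1,\dots,y_{j-1},q^s(1+t))\text{ at }t=0\bigr). \]
The sum is finite because $h$ has finitely many poles in $y_j$. We have $R_{j,m}\sigma_j=\xi R_{j,m}$, and $R_{j,m}$ commutes with $\sigma_i$ for $i<j$. For $h\in V$ put
\[ \ell_m(h)=R_{1,m}\,R_{2,(N-2)(a+b)}\cdots R_{N-2,\,2(a+b)}\,R_{N-1,\,a+b}\bigl(h|_{y_N=1}\bigr). \]
Then $\ell_m\sigma_i=\xi\ell_m$ for $i<N$. The same holds for $i=N$, since $\sigma_1\cdots\sigma_N$ acts on $V$ as $q^2=\xi^N$. So $\ell_m$ is admissible.

We follow the $i$th summand of $G_n$ through these operators. When we reach the variable $y_j$, with $j\geq2$, the $N-j$ later variables have been set to $1$. If $i<j$, the only factor with a pole at a power of $q$ is $\{y_j\}^{-(N-j)(a+b)}$. The operator replaces this factor by a nonzero constant and sets $y_j=1$ in the others. If $i=j$, the factor is instead $\{y_j\}^{-(N-j)a}\{q^ny_j\}^{-(N-j)b}$. Its poles have order less than $(N-j)(a+b)$, so the summand is killed. The summand $i=N$ is killed at the first step for the same reason. Only $i=1$ survives, and
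\[ \ell_m(G_n)=C\,R_{1,m}\bigl(y^2\{y\}^{-A}\{q^ny\}^{-B}\bigr). \]
Here $y=y_1$, $A=(N-1)a$, $B=(N-1)b$, and the constant $C\neq0$ does not depend on $m$ or $n$. Only the terms $s=0$ and $s=-n$ contribute to $R_{1,m}$.

Suppose that every $\ell_m$ kills $\sum\alpha_nG_n$. Then the polar parts at $y=1$ cancel. Multiplying by $y^{-2}\{y\}^A$, we find that
\[ \sum_{n=1}^r\alpha_n\Bigl(\{q^ny\}^{-B}+\xi^nq^{-2n}\{y\}^{A-B}\{q^{-n}y\}^{-A}\Bigr) \]
vanishes at $y=1$ to order at least $A\geq2r$. If $a>b$, then $A-B\geq2r$, and the second terms already vanish to order $2r$. Whether $a>b$ or $a=b$, we obtain a function $\sum_{0<|n|\le r}\beta_n\{q^ny\}^{-B}$ that vanishes to order $2r$ and has $\beta_n=\alpha_n$ for $n>0$.

Put $x=y^2-1$ and $\rho_n=(1-q^{-2n})^{-1}$, so that $\{q^ny\}=y^{-1}\{q^n\}(1+\rho_nx)$. Expanding in $x$ gives
\[ \binom{-B}{j}\sum_{0<|n|\le r}\beta_n\{q^n\}^{-B}\rho_n^{\,j}=0\qquad\text{for }0\leq j<2r. \]
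The binomial coefficients are nonzero and the $2r$ numbers $\rho_n$ are distinct. By Vandermonde's determinant, every $\beta_n$ is zero.
\end{proof}

We now have as many independent Conway functionals as we like. The next lemma converts them into derivations. It is here that the units at the puncture must cancel.

\begin{lem}\label{lem:derivation}
Let $\tau$ be a Conway functional with unit $\zeta$, and suppose that $\tau(\bigcirc)=0$. For every $v$, the formula
\[ \partial(D)=\sum_f\langle f\rangle\,v^{-\rot(D_2)}\,\tau(D_2)\,D_1 \]
defines a derivation of $\HH_v(F^*)$. If $v^\chi\zeta=1$, it descends to a derivation of $\HH_v(F)$.
\end{lem}

\begin{proof}
We have $\tau(D\sqcup\bigcirc)=0$ for every $D$, so $\tau$ is a linear functional on $\HH_1(F^*)$. Thus $\partial=(\mathrm{id}\otimes\tau)\Delta$ is well defined, by Proposition~\ref{prop:JT} with $(v_1,v_2)=(v,1)$. A coloring of $xy$ contributes to $\partial(xy)$ only if exactly one of $x_2$ and $y_2$ is empty. Hence $\partial(xy)=\partial(x)y+x\partial(y)$.

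Now pull a strand across the puncture, from $D_r$ to $D_l$, and compare corresponding terms. If the strand has color $1$, the coefficient is unchanged, and so is the class of $D_1$ in $\HH_v(F)$. If it has color $2$, the term is multiplied by $v^\chi\zeta$, by \eqref{eq:rot}.
\end{proof}

\begin{thm}\label{thm:cn}
For every $k$ there is an $r$ with the following property. For every $v$, the subalgebra of $\HH_v(F^*)$ generated by the diagrams with at most $k$ crossings omits one of $c_1,\dots,c_r$. If $v$ is transcendental over $\Q(q)$, the same is true in $\HH_v(F)$.
\end{thm}

\begin{proof}
A diagram is the product of its connected pieces, so it is enough to use connected diagrams with at most $k$ crossings. We call these \emph{small}. Up to orientation preserving diffeomorphisms of $(F,o)$ there are finitely many small diagrams, since there are finitely many possibilities for a regular neighborhood and for its complement. Choose representatives. Let $\mathcal C$ be the finite set consisting of $\bigcirc$ and the diagrams $D_2$ from all colorings of these representatives, and put $r=|\mathcal C|+1$.

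Take any $N>2r$ and any $\xi$ with $\xi^N=q^2$. Enlarging the field is harmless, since it does not affect whether $c_n$ is a linear combination of products of small diagrams. By Lemma~\ref{lem:rank} and a dimension count, some $\tau=\tau_\ell$ vanishes on $\mathcal C$ but not on all of $c_1,\dots,c_r$. By the last assertion of Proposition~\ref{prop:conway}, the associated derivation $\partial$ kills every small diagram.

Let $n$ be least with $\tau(c_n)\neq0$. The loops of the ascending knot $c_n$ are nested, so a chain contains at most one of them. By the list of colorings in the proof of Lemma~\ref{lem:antipode}, the part of color $2$ in a coloring of $c_n$ is $\emptyset$, or $c_j$ with $j<n$, or all of $c_n$. Therefore
\begin{equation}\label{eq:nonzero}
\partial(c_n)=v^{-\rot(c_n)}\,\tau(c_n)\,\emptyset\neq0.
\end{equation}
This proves the statement for $F^*$.

For the closed surface, choose $v_N$ in an algebraic closure of $\Q(q)$ with
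\[ (q^Nv_N)^{N\chi}=q^2, \]
and carry out the above construction over that closure with $\xi=(q^Nv_N)^\chi$. The unit of $\tau$ is then $u^\chi\xi^{-1}=v_N^{-\chi}$. By Lemma~\ref{lem:derivation}, $\partial$ descends to $\HH_{v_N}(F)$, where \eqref{eq:nonzero} still holds. So for each $N>2r$, the small diagrams fail to generate one of $c_1,\dots,c_r$ in $\HH_{v_N}(F)$.

The $v_N$ are distinct. Indeed, if $v_M=v_N$, then raising to the power $MN\chi$ gives $M(2-N^2\chi)=N(2-M^2\chi)$, as $q$ is not a root of unity. This says that $(M-N)(2+MN\chi)=0$, so $M=N$.

Finally, let $v$ be transcendental over $\Q(q)$, and suppose that the small diagrams generate all of $c_1,\dots,c_r$ in $\HH_v(F)$. Then they do so over the subfield $\Q(q)(v)$. After clearing denominators, there is a nonzero polynomial $P\in\Q(q)[v]$ such that they generate $P(v)c_1,\dots,P(v)c_r$ in the skein algebra over $\Q(q)[v^{\pm1}]$. Choose $N>2r$ with $P(v_N)\ne0$ and specialize $v$ to $v_N$. This contradicts what we proved about $\HH_{v_N}(F)$.
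\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cn} covers closed surfaces of genus at least two. Let $F_0$ be a surface with nonempty boundary that is not a disk. Glue a one-holed torus to each boundary component to form a closed surface $F$, and place $o$ outside $F_0$. A curve $c$ in $F_0$ parallel to a boundary component separates $F$ into two pieces of positive genus. The image of $\HH_v(F_0)$ in $\HH_v(F^*)$ contains every $c_n$. By Theorem~\ref{thm:cn}, $\HH_v(F_0)$ is not generated by diagrams with at most $k$ crossings.

In either case, a finite generating set would involve only finitely many diagrams, and these would have a bounded number of crossings.
\end{proof}

\subsection{Remarks}
Generating sets survive extension of scalars. So the conclusion of Theorem~\ref{thm:main} holds over every subring of $\mathbb C(q,v)$ in which $z$ and $v$ are units. This includes $\Z[z^{\pm1},v^{\pm1}]$ and the ring used in \cite{MS}.

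It is worth seeing why the argument spares the torus. There is no curve $c$ to use in Lemma~\ref{lem:rank}. In addition, the units at the puncture cancel only when $(uv)^\chi=\xi$. If $\chi=0$, this forces $\xi=1$, which is incompatible with $\xi^N=q^2$.

Some special parameters are not covered. We have not treated roots of unity. For a closed surface and a fixed $q\in\mathbb C^\times$ that is not a root of unity, Theorem~\ref{thm:main} applies to all $v\in\mathbb C^\times$ except the countably many that are algebraic over $\Q(q)$. We do not decide those values here. For surfaces with boundary there is no restriction on $v$.

\end{document}
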